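\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}

\title{Which signals admit stable phase retrieval\\ in an infinite-dimensional Hilbert space?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cahill, Casazza and Daubechies proved that phase retrieval by a frame of an infinite-dimensional Hilbert space is never uniformly stable. It was later shown that local Lipschitz stability fails on a dense set. We prove that, for every frame and every modulus of continuity, the locally stable signals form a $\sigma$-compact set. This is sharp: for every $\sigma$-compact set there is a Parseval frame that is Lipschitz stable at each of its points. We also characterize the bounded sets at which some frame is uniformly stable, and the sets on which some frame has bounded Lipschitz stability constants. On the latter sets the constant can always be brought below any number exceeding the optimal finite-dimensional constant. The corresponding characterization for continuous frames gives a strictly larger class of sets.
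\end{abstract}

\section{Introduction}

Let $H$ be a separable infinite-dimensional Hilbert space over $\F=\mathbb R$ or $\mathbb C$. A \emph{continuous frame} is a weakly measurable family $\Phi=(\varphi_t)_{t\in\Omega}$ in $H$, indexed by a $\sigma$-finite measure space $(\Omega,\nu)$, such that
\[
A\|f\|^2\le\int_\Omega|\ip f{\varphi_t}|^2\,d\nu(t)\le B\|f\|^2\qquad(f\in H)
\]
for some $0<A\le B<\infty$. It is \emph{Parseval} if $A=B=1$. The word \emph{frame} alone means the special case of counting measure on a countable set. Define the pseudometrics
\[
d(f,g)=\min_{|\alpha|=1}\|g-\alpha f\|,\qquad
\Delta_\Phi(f,g)=\Big(\int_\Omega\big(|\ip f{\varphi_t}|-|\ip g{\varphi_t}|\big)^2d\nu(t)\Big)^{1/2}.
\]
Then $\Delta_\Phi\le\sqrt B\,d$. We say that $\Phi$ \emph{does phase retrieval} if $\Delta_\Phi(f,g)=0$ implies $d(f,g)=0$. We use three notions of stability.
\begin{itemize}
\item The \emph{stability constant} $C_\Phi(f)\in[0,\infty]$ is the infimum of all $C$ such that $d(f,g)\le C\Delta_\Phi(f,g)$ for every $g\in H$.
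\item A \emph{modulus} is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. A signal $f$ is \emph{$\omega$-stable} if there are $C,r>0$, depending on $f$, such that
\[
d(f,g)\le C\,\omega(\Delta_\Phi(f,g))\quad\text{whenever }\|f-g\|<r .
\]
The set of these signals is denoted by $\Stab_\omega(\Phi)$.
\item $\Phi$ is \emph{uniformly stable at} $K\subset H$ if for every $\varepsilon>0$ there is $\delta>0$ such that $f\in K$, $g\in H$ and $\Delta_\Phi(f,g)<\delta$ imply $d(f,g)<\varepsilon$.
\end{itemize}

\subsection*{Previously known results}

Cahill, Casazza and Daubechies \cite[Theorem 2.2]{CCD} proved that no frame with $\inf_n\|\varphi_n\|>0$ is uniformly stable at the unit sphere. Alaifari and Grohs \cite{AG} extended this to continuous frames and Banach spaces. They also showed that the recovery map is continuous when it exists. Needell, Plan, Szczepanski and Y{\i}lmaz \cite{NPSY} studied global stability for operator measurements.

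The strongest instability theorem for general frames that we know of is due to Alharbi, Alshabhi, Freeman and Ghoreishi \cite[Theorem 5.2]{AAFG}: for $\omega(t)=t$ and every continuous frame, the complement of $\Stab_\omega(\Phi)$ is \emph{dense}. For the short-time Fourier transform, Alaifari, Pineau, Taylor and Wellershoff \cite{APTW} obtain dense sets of unstable signals even with Sobolev norms on the measurements. They remark that their construction rules out any local modulus of continuity.

On the positive side, \cite[Theorem 2.7]{CCD} gives H\"older stability on certain classes
\begin{equation}\label{class}
\{f\in H:\operatorname{dist}(f,V_m)\le r_m\|f\|\text{ for all }m\},\qquad \dim V_m<\infty,\quad r_m\to0 .
\end{equation}
Freeman and Taylor \cite{FT} showed that this cannot in general be improved to Lipschitz stability for the given frame. They also constructed frames that are Lipschitz stable on \eqref{class} when $\dim V_{m+1}=\dim V_m+1$ and the $r_m$ are small and decay fast enough. In these results both $f$ and $g$ must lie in the class. For Gabor measurements, a dense set of signals with $C_\Phi(f)<\infty$ is found in \cite{STFT}. For a fixed frame and signal, stability constants are estimated by Cheeger-type constants in \cite{GR,CDDL,FG}.

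In finite dimensions, Xia, Xu and Xu \cite{XXX} showed that
\[
\beta=\sqrt{\frac{\pi}{\pi-2}}\quad(\F=\mathbb R),\qquad
\beta=\sqrt{\frac{4}{4-\pi}}\quad(\F=\mathbb C)
\]
is a lower bound for the condition number of phase retrieval, and that Gaussian frames attain it asymptotically.

\subsection*{New results}

We determine exactly where each of the three kinds of stability is possible. Call a frame $\Psi=(\psi_n)$ \emph{admissible} if it is Parseval, does phase retrieval, and satisfies $\inf_n\|\psi_n\|>0$. Such frames satisfy the hypotheses of \cite[Theorem 2.2]{CCD}. A set is \emph{$\sigma$-compact} if it is a countable union of norm-compact sets.

\begin{theorem}[Stability at individual signals]\label{T1}\leavevmode
\begin{enumerate}[\rm(a)]
\item For every continuous frame $\Phi$ and every modulus $\omega$, the set $\Stab_\omega(\Phi)$ is $\sigma$-compact.
\item For every $\sigma$-compact $E\subset H$ there is an admissible frame $\Psi$ with $C_\Psi(f)<\infty$ for all $f\in E$.
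\end{enumerate}
\end{theorem}

The modulus $\omega(t)=1/\log(e+1/t)$ covers all H\"older exponents at once. Part (a) has the following consequence, which is much stronger than density of the unstable signals.

\begin{corollary}\label{C1}
For every continuous frame and every modulus, $\Stab_\omega(\Phi)$ is meagre and Haar null. There is a closed infinite-dimensional subspace of $H$ each of whose translates contains at most one $\omega$-stable signal.
\end{corollary}

\begin{theorem}[Uniform stability]\label{T2}
For a bounded set $K\subset H$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Some continuous frame is uniformly stable at $K$.
\item Every sequence in $K$ that converges weakly to a nonzero vector converges in norm.
\item Some admissible frame is uniformly stable at $K$.
\end{enumerate}
\end{theorem}

The theorem of \cite{CCD} is the case of the unit sphere, which fails (b). For the next result write $\F K=\{\lambda f:\lambda\in\F,\ f\in K\}$. The sequences in it are not assumed to be bounded.

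\begin{theorem}[Uniform Lipschitz stability]\label{T3}
For any set $K\subset H$ the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Some frame $\Phi$ satisfies $\sup_{f\in K}C_\Phi(f)<\infty$.
\item There is an orthonormal basis $(e_i)$ such that, whenever $f_n\in\F K$, $u\in H\setminus\{0\}$ and $\ip{f_n}{e_i}\to\ip u{e_i}$ for every $i$, we have $\|f_n-u\|\to0$.
\item For every $b>\beta$, some admissible frame $\Psi$ satisfies $\sup_{f\in K}C_\Psi(f)\le b$.
\end{enumerate}
The following are also equivalent to one another.
\begin{enumerate}
\item[\rm(a$'$)] Some continuous frame $\Phi$ satisfies $\sup_{f\in K}C_\Phi(f)<\infty$.
\item[\rm(b$'$)] There is an injective Hilbert--Schmidt operator $J$ on $H$ such that, whenever $f_n\in\F K$, $u\in H\setminus\{0\}$ and $\|Jf_n-Ju\|\to0$, we have $\|f_n-u\|\to0$.
\item[\rm(c$'$)] For every $b>\beta$, some continuous Parseval frame $\Psi$ does phase retrieval and satisfies $\sup_{f\in K}C_\Psi(f)\le b$.
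\end{enumerate}
If $\F K$ contains a two-dimensional subspace, no $b<\beta$ is possible in {\rm(c)} or {\rm(c$'$)}.
\end{theorem}

Example \ref{Ex} satisfies (a$'$) but not (a). Thus there are sets on which a continuous frame has bounded stability constants and no discrete frame does.

\begin{corollary}\label{C2}\leavevmode
\begin{enumerate}[\rm(i)]
\item For every class \eqref{class}, with arbitrary $V_m$ and arbitrarily slow $r_m\to0$, and every $b>\beta$, some admissible frame satisfies $d(f,g)\le b\,\Delta_\Psi(f,g)$ for all $f$ in the class and all $g\in H$.
\item Let $X$ be a Banach space continuously embedded in $H$. If the embedding is compact, some admissible frame has $C_\Psi(f)<\infty$ for all $f\in X$. Otherwise $X\cap\Stab_\omega(\Phi)$ is meagre in $X$ for every continuous frame and every modulus.
\item For every Borel probability measure on $H$, some admissible frame has $C_\Psi(f)<\infty$ almost surely.
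\end{enumerate}
\end{corollary}

In these results the competitor $g$ is not restricted to the given set. Section \ref{Sprior} gives a criterion for the problem in which it is. Our frames depend on the set, and their finite-dimensional pieces are chosen at random. The positive results make no claim about a prescribed system such as a Gabor frame.

The reflection $u+w\mapsto u-w$ in Section \ref{Sneg} is the device of \cite{CCD}. Weighted unions of finite-dimensional frames, and weak coupling of high coordinates to low ones, appear in \cite{CCD,FT}. Gluing local phases by a Poincar\'e-type inequality is the theme of \cite{GR,CDDL}. Condition (b) of Theorem \ref{T2} is in the spirit of Lions's concentration-compactness principle. The new ingredients are the use of the reflection to prove compactness, the overlapping windows of Section \ref{Sframes} with the estimate of Section \ref{Skey}, and the choice of scales in Section \ref{Sproofs}.

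\section{Stability forces compactness}\label{Sneg}

\begin{lemma}\label{reflect}
Let $\Phi$ be a continuous frame and let $u\ne0$. Suppose that $\ip{f_n}{\varphi_t}\to\ip u{\varphi_t}$ for almost every $t$, and that $\|f_n-u\|\ge c>0$ for all $n$. Put $g_n=2u-f_n$. Then
\[
\Delta_\Phi(f_n,g_n)\to0\qquad\text{and}\qquad\liminf_n d(f_n,g_n)>0 .
\]
\end{lemma}

\begin{proof}
Write $f_n=u+w_n$, so that $g_n=u-w_n$. Since $\big||x+y|-|x-y|\big|\le2\min(|x|,|y|)$ for scalars, dominated convergence gives
\[
\Delta_\Phi(f_n,g_n)^2\le4\int\min\big(|\ip u{\varphi_t}|,|\ip{w_n}{\varphi_t}|\big)^2d\nu(t)\to0 .
\]
Any weak subsequential limit $z$ of $w_n/\|w_n\|$ satisfies $\ip z{\varphi_t}=0$ almost everywhere, so $z=0$. Hence $w_n/\|w_n\|\to0$ weakly, and $|\ip u{w_n}|\le\frac12\|u\|\|w_n\|$ for large $n$. For such $n$ and $|\alpha|=1$,
\begin{align*}
\|f_n-\alpha g_n\|^2&=\|(1-\alpha)u+(1+\alpha)w_n\|^2\\
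&\ge\tfrac12\big(|1-\alpha|^2\|u\|^2+|1+\alpha|^2\|w_n\|^2\big)\ge2\min(\|u\|,c)^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
We have $\Stab_\omega(\Phi)=\bigcup_{N\ge1}F_N$, where
\[
F_N=\{f: d(f,g)\le N\omega(\Delta_\Phi(f,g))\text{ whenever }\|f-g\|<1/N\}.
\]
Each $F_N$ is closed. Indeed, if $f_n\in F_N$, $f_n\to f$ and $\|f-g\|<1/N$, then $\|f_n-g\|<1/N$ for large $n$, and the inequality passes to the limit.

Let $U$ be a closed ball of radius $\rho<1/(4N)$ with $0\notin U$. We claim that $F_N\cap U$ is compact. Any sequence in this set has a subsequence $(f_n)$ converging weakly to some $u\in U$, and $u\ne0$. If it does not converge in norm, we may assume $\|f_n-u\|\ge c>0$. The vectors $g_n=2u-f_n$ satisfy $\|f_n-g_n\|\le4\rho<1/N$. Therefore $d(f_n,g_n)\le N\omega(\Delta_\Phi(f_n,g_n))$, which contradicts Lemma \ref{reflect}. This proves the claim.

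For each $N$, countably many such balls cover $H\setminus\{0\}$. Hence each $F_N$ is $\sigma$-compact, and so is their union.
\end{proof}

\begin{remark}
Theorem \ref{T1}(a) also holds for measurements $(\|T_jf\|)_j\in\ell^r$, $1\le r<\infty$, where the $T_j$ are operators with $\sum_j\|T_jf\|^r\le B\|f\|^r$. This includes fusion frames and the semidefinite systems of \cite{NPSY}. The proof uses Lemma \ref{reflect} only when $w_n\to0$ weakly. In that case the lower bound for $d$ is unchanged, and dominated convergence applies because
\[
\big|\|T_j(u+w_n)\|-\|T_j(u-w_n)\|\big|\le2\min\big(\|T_ju\|,\ |\ip{T_j^*T_ju}{w_n}|^{1/2}\big).
\]
\end{remark}

\begin{proof}[Proof of necessity in Theorems \ref{T2} and \ref{T3}]
The implication (a)$\Rightarrow$(b) of Theorem \ref{T2} is immediate from Lemma \ref{reflect}.

For Theorem \ref{T3}, note that $C_\Phi(\lambda f)=C_\Phi(f)$ for $\lambda\ne0$, and that $C_\Phi(0)\le A^{-1/2}$. So if $C_\Phi$ is bounded on $K$, it is bounded on $\F K$. Lemma \ref{reflect} then gives
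\begin{equation}\label{nec}
f_n\in\F K,\quad u\ne0,\quad \ip{f_n}{\varphi_t}\to\ip u{\varphi_t}\text{ a.e.}\quad\Longrightarrow\quad\|f_n-u\|\to0 .
\end{equation}
If $\Phi$ is a frame, apply the Gram--Schmidt process to it, omitting dependent vectors. This gives an orthonormal basis in which every frame vector has a finite expansion. Coordinatewise convergence therefore implies convergence of every frame coefficient, and (b) follows from \eqref{nec}.

If $\Phi$ is a continuous frame, use $\sigma$-finiteness to choose a measurable $\rho>0$ with $\int\rho(t)\|\varphi_t\|^2d\nu(t)<\infty$. The positive operator $J$ defined by
\[
\|Jf\|^2=\int\rho(t)|\ip f{\varphi_t}|^2d\nu(t)
\]
is injective and Hilbert--Schmidt. If $Jf_n\to Ju$, every subsequence has a further subsequence along which $\ip{f_n}{\varphi_t}\to\ip u{\varphi_t}$ almost everywhere. So (b$'$) follows from \eqref{nec}.
\end{proof}

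\section{Construction of the frames}\label{Sframes}

\subsection{Finite-dimensional pieces}

We use the following \emph{orthogonal reduction} \cite[Theorem 1.1]{AAFG}. If a continuous frame of a real or complex Hilbert space satisfies $d(x,y)\le C\Delta_\Phi(x,y)$ for all orthogonal pairs $x,y$, then it does so for all pairs, with the same $C$.

Let $\gamma$ be a standard Gaussian vector in a finite-dimensional Hilbert space over $\F$, normalized by $\E|\ip x\gamma|^2=\|x\|^2$. For a unit vector $x$ put $\theta=(\E|\ip x\gamma|)^2$. This equals $2/\pi$ over $\mathbb R$ and $\pi/4$ over $\mathbb C$, so $\beta^{-2}=1-\theta$. For orthogonal $x,y$, independence gives
\[
\E(|\ip x\gamma|-|\ip y\gamma|)^2=\|x\|^2+\|y\|^2-2\theta\|x\|\|y\|\ge(1-\theta)d(x,y)^2 .
\]
By the orthogonal reduction,
\begin{equation}\label{gauss}
d(x,y)^2\le\beta^2\,\E(|\ip x\gamma|-|\ip y\gamma|)^2\qquad\text{for all }x,y .
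\end{equation}

The first assertion of the next lemma is essentially in \cite{XXX}. We include a proof because we also need the second.

\begin{lemma}\label{finite}
For every $b>\beta$ there are $c(b)>0$ and $n_0(b)\ge1$ with the following property. Every finite-dimensional Hilbert space $V$ has a finite Parseval frame $\Psi=(\psi_j)$ with $d\le b\Delta_\Psi$ on $V\times V$. If $\dim V\ge n_0(b)$ and $P$ is a given orthogonal projection on $V$ with $\rank P\ge\frac12\dim V$, we can also arrange that $\|P\psi_j\|\ge c(b)$ for all $j$.
\end{lemma}

\begin{proof}
Choose $0<\eta\le1/40$ with $(1-\theta-14\eta)/(1+7\eta)\ge b^{-2}$. Let $n=\dim V\ge1$ and $N=Ln$, where the integer $L$ is chosen below. Take independent standard Gaussian vectors $\gamma_1,\dots,\gamma_N$ in $V$ and put
\[
\xi_j=\gamma_j/\sqrt N,\qquad G(x,y)=\sum_j|\ip x{\xi_j}||\ip y{\xi_j}| .
\]
For fixed unit vectors $x,y$, Bernstein's inequality for subexponential variables \cite[Section 2.8]{V} gives
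$\mathbb P(|G(x,y)-\E G(x,y)|>\eta)\le2e^{-c_0\eta^2N}$,
with an absolute constant $c_0>0$. The unit sphere has an $\eta$-net with at most $(3/\eta)^{2n}$ points. For $L=L(\eta)$ large enough, with probability at least $3/4$ we have $|G-\E G|\le\eta$ at all pairs of net points. We work on this event.

Let $M=\max_{\|x\|=1}G(x,x)$. By Cauchy--Schwarz, replacing unit vectors $x,y$ by their nearest net points changes $G$ by at most $2\eta M$ and $\E G$ by at most $2\eta$. Thus $M\le1+\eta+2\eta M$, so $M\le2$. It follows that $|G-\E G|\le7\eta$ at all pairs of unit vectors. In particular, the frame operator $S$ of $\Xi=(\xi_j)$ satisfies $\|S-I\|\le7\eta$. For orthogonal $x,y$,
\[
\Delta_\Xi(x,y)^2=G(x,x)+G(y,y)-2G(x,y)\ge(1-\theta-14\eta)\,d(x,y)^2 .
\]
By the orthogonal reduction this holds for all $x,y$. The frame $\psi_j=S^{-1/2}\xi_j$ is Parseval, and
\[
\Delta_\Psi(x,y)^2=\Delta_\Xi(S^{-1/2}x,S^{-1/2}y)^2\ge\frac{1-\theta-14\eta}{1+7\eta}\,d(x,y)^2\ge b^{-2}d(x,y)^2 .
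\]

For the second assertion, Bernstein's inequality shows that $\|P\gamma_j\|^2\ge n/4$ and $\|\gamma_j\|^2\le2n$ for all $j$, outside an event of probability at most $4Lne^{-c_1n}$, with $c_1>0$ absolute. This is less than $1/4$ for $n\ge n_0(b)$. Since $\|S^{-1/2}-I\|\le7\eta$, on the intersection of the two good events we have
\[
\|P\psi_j\|\ge L^{-1/2}\big(\tfrac12-7\sqrt2\,\eta\big)\ge\tfrac14L^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Overlapping windows}

A \emph{scale} is a sequence $0=Q_0\le Q_1\le Q_2\le\cdots$ of positive trace-class operators converging strongly to $I$. It is a \emph{flag} if the $Q_k$ are orthogonal projections, which then have finite rank. For a positive operator $R$ write $\|h\|_R=\ip{Rh}h^{1/2}$. Given a scale, put
\[
P_k=Q_k-Q_{k-1},\qquad |h|_k=\|h\|_{P_k},\qquad\text{so that}\quad\sum_{k\ge1}|h|_k^2=\|h\|^2 .
\]
Fix $0<p<1$ and $q=1-p$. Define
\begin{equation}\label{defD}
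W_m=\Big(\sum_{k=1}^m pq^{m-k}P_k\Big)^{1/2},\qquad D(f,g)^2=\sum_{m\ge1}d(W_mf,W_mg)^2 .
\end{equation}
Since $\sum_{m\ge k}pq^{m-k}=1$, we have
\begin{equation}\label{pars}
\sum_{m\ge1}\|W_mh\|^2=\|h\|^2 .
\end{equation}

\begin{proposition}\label{realize}\leavevmode
\begin{enumerate}[\rm(i)]
\item For every scale there is a continuous Parseval frame $\Psi$ that does phase retrieval and satisfies $D\le\beta\Delta_\Psi$.
\item For every flag and every $b>\beta$ there is a Parseval frame $\Psi$ that does phase retrieval and satisfies $D\le b\Delta_\Psi$. It can be taken admissible if
\begin{equation}\label{growth}
\rank Q_1\ge n_0(b),\qquad\rank Q_{k+1}\ge2\rank Q_k\quad(k\ge1).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $D(f,g)=0$. Then $W_m(g-\alpha_mf)=0$ for some unimodular $\alpha_m$. For $m\ge k$ we have $W_m^2\ge pq^{m-1}Q_k$, so $Q_k(g-\alpha_mf)=0$. If $\alpha$ is a subsequential limit of $(\alpha_m)$, then $Q_k(g-\alpha f)=0$ for all $k$, so $g=\alpha f$. Thus in both parts phase retrieval follows from the asserted inequality.

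(i) Let $(e_i)$ be an orthonormal basis and let $\zeta_i$ be independent standard Gaussian scalars. Since $W_m$ is Hilbert--Schmidt, $\sum_i\zeta_iW_me_i$ converges in mean square in $H$. Let $\nu_m$ be its law. Give $\mathbb N\times H$ the measure that equals $\nu_m$ on $\{m\}\times H$, and put $\psi_{(m,x)}=x$. Under $\nu_m$, the pair $(\ip fx,\ip gx)$ has the same law as $(\ip{W_mf}\gamma,\ip{W_mg}\gamma)$, where $\gamma$ is standard Gaussian in the span of $W_mf$ and $W_mg$. So $\Psi$ is Parseval by \eqref{pars}, and $D\le\beta\Delta_\Psi$ by \eqref{gauss}.

(ii) The range of $W_m$ is $Q_mH$. Let $\Psi_m=(\psi_{m,j})_j$ be a frame of this space given by Lemma \ref{finite}, and put $\Psi=(W_m\psi_{m,j})_{m,j}$. It is Parseval by \eqref{pars}, and
\[
\Delta_\Psi(f,g)^2=\sum_m\Delta_{\Psi_m}(W_mf,W_mg)^2\ge b^{-2}D(f,g)^2 .
\]
Under \eqref{growth} we can apply the lemma with $P=P_m$. Then $\|W_m\psi_{m,j}\|\ge\sqrt p\,\|P_m\psi_{m,j}\|\ge\sqrt p\,c(b)$.
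\end{proof}

\section{The main estimate}\label{Skey}

The quantity $D$ allows a different phase in each window. We now show that for suitably localized $f$ these phases can be replaced by a single one. No assumption is made on $g$.

\begin{proposition}\label{key}
Fix a scale and $f\in H$. Put $a_k=|f|_k$ and $\tau_j=(\sum_{k>j}a_k^2)^{1/2}$.
\begin{enumerate}[\rm(i)]
\item If $\sum_kq^{-k}a_k^2<\infty$, there is $C<\infty$ such that $d(f,g)\le CD(f,g)$ for all $g\in H$.
\item Suppose that $p\le1/4$ and that, for some integer $s\ge2$,
\begin{equation}\label{loc}
a_k\le p\,a_{k+1}\quad(1\le k\le s-2),\qquad\tau_j\le p^{\,j-s+1}\|f\|\quad(j\ge s).
\end{equation}
Then $d(f,g)\le\kappa(p)D(f,g)$ for all $g\in H$, where $\kappa(p)=q^{-1}+3\sqrt p$.
\end{enumerate}
\end{proposition}

The constant $\kappa(p)$ does not depend on $s$, and it tends to $1$ as $p\to0$.

\begin{proof}
By \eqref{pars}, $D(0,g)=d(0,g)$. So by homogeneity we may assume $\|f\|=1$. Fix $g$ and choose unimodular $\alpha_m$ with $d(W_mf,W_mg)=\|W_m(g-\alpha_mf)\|$. Let $\pi_k$ be the probability distribution $\pi_k(m)=pq^{m-k}$ on $\{m\ge k\}$. Define the mean and variance
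\[
\mu_k=\sum_m\pi_k(m)\alpha_m,\qquad v_k=\sum_m\pi_k(m)|\alpha_m-\mu_k|^2=1-|\mu_k|^2 .
\]
For any positive operator $R$, expanding the square gives
\begin{equation}\label{bv}
\sum_m\pi_k(m)\|g-\alpha_mf\|_R^2=\|g-\mu_kf\|_R^2+v_k\|f\|_R^2 .
\end{equation}
Taking $R=P_k$ and summing over $k$, we obtain
\[
D(f,g)^2=X^2+Y^2,\qquad X^2=\sum_k|g-\mu_kf|_k^2,\qquad Y^2=\sum_kv_ka_k^2 .
\]
Now take $R=I$ and $k=s$ in \eqref{bv}, for any $s\ge1$. The left side is at least $d(f,g)^2$. By the triangle inequality,
\begin{equation}\label{master}
d(f,g)^2\le\|g-\mu_sf\|^2+v_s\le(X+Z)^2+v_s,\qquad Z^2=\sum_k|\mu_k-\mu_s|^2a_k^2 .
\end{equation}
It remains to bound $Z$ and $v_s$ in terms of $Y$.

(i) Let $s$ be the first index with $a_s>0$, and put $\Lambda=a_s^{-2}\sum_{k\ge s}q^{s-k}a_k^2$. Then $1\le a_s^{-2}\le\Lambda<\infty$. For $k\ge s$ we have $\pi_k\le q^{s-k}\pi_s$, so
\[
|\mu_k-\mu_s|^2\le\sum_m\pi_k(m)|\alpha_m-\mu_s|^2\le q^{s-k}v_s .
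\]
Since $v_sa_s^2\le Y^2$, both $Z^2$ and $v_s$ are at most $\Lambda Y^2$. By \eqref{master},
\[
d(f,g)^2\le2X^2+3\Lambda Y^2\le3\Lambda D(f,g)^2 .
\]

(ii) Let $s$ be as in \eqref{loc}. From $\mu_k=p\alpha_k+q\mu_{k+1}$ we get
\[
v_k=qv_{k+1}+pq|\alpha_k-\mu_{k+1}|^2,\qquad\mu_k-\mu_{k+1}=p(\alpha_k-\mu_{k+1}).
\]
With $\rho=\sqrt{p/q}$, it follows that
\begin{equation}\label{rec}
v_{k+1}\le v_k/q,\qquad|\mu_k-\mu_{k+1}|\le\rho\sqrt{v_k}.
\end{equation}
By \eqref{loc}, $\sum_{k\le s-2}a_k^2\le p^2/(1-p^2)\le2p^2$ and $\tau_s^2\le p^2$. Hence $a_{s-1}^2+a_s^2\ge1-3p^2\ge q$, and
\begin{equation}\label{vs}
Y^2\ge v_{s-1}a_{s-1}^2+v_sa_s^2\ge q^2v_s .
\end{equation}

Write $Z^2=Z_-^2+Z_+^2$, separating the terms with $k<s$ from those with $k>s$. For $k<s$, \eqref{rec} and \eqref{loc} give
\[
|\mu_k-\mu_s|\,a_k\le\rho\sum_{j=k}^{s-1}\sqrt{v_j}\,a_k\le\rho\sum_{j=k}^{s-1}p^{\,j-k}\sqrt{v_j}\,a_j .
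\]
By Young's convolution inequality, $Z_-\le\rho Y/(1-p)=\rho Y/q$.

For $k>s$ we have $|\mu_k-\mu_s|\le\sum_{s\le j<k}|\mu_j-\mu_{j+1}|$. Minkowski's inequality, followed by \eqref{rec}, \eqref{loc} and \eqref{vs}, gives
\[
Z_+\le\sum_{j\ge s}|\mu_j-\mu_{j+1}|\,\tau_j\le\rho\sqrt{v_s}\;p\sum_{i\ge0}\Big(\frac p{\sqrt q}\Big)^i\le\rho\sqrt{v_s}\le\rho Y/q .
\]
Thus $Z\le\sqrt2\,q^{-3/2}\sqrt p\,Y\le3\sqrt p\,Y$. Finally, by \eqref{master} and \eqref{vs},
\[
d(f,g)\le\big(X^2+Y^2/q^2\big)^{1/2}+Z\le(q^{-1}+3\sqrt p)\,D(f,g).\qedhere
\]
\end{proof}

\section{Choosing the scale}\label{Sproofs}

We use repeatedly that the partial sum projections of an orthonormal basis converge to $I$ uniformly on relatively compact sets. Note also that $\beta<3$.

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Write $E=\bigcup_kE_k$ with $E_k$ compact and increasing. Choose a flag satisfying \eqref{growth} for $b=3$ such that $\|f-Q_kf\|\le2^{-k}$ for $f\in E_k$. Each $f\in E$ then has $\|P_{k+1}f\|\le2^{-k}$ for large $k$. Hence
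\begin{equation}\label{H0}
E\subset H_0:=\Big\{f:\sum_k2^k\|P_kf\|^2<\infty\Big\}.
\end{equation}
Apply Propositions \ref{realize}(ii) and \ref{key}(i) with $p=q=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have proved (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is trivial. Assume (b). If $Q$ is a finite-rank projection and $\delta>0$, the set $\{f\in K:\|Qf\|>\delta\}$ is relatively compact. Indeed, it is bounded, and every weak limit $u$ of a sequence in it has $\|Qu\|\ge\delta$. We can therefore choose inductively a flag that satisfies \eqref{growth} for $b=3$ and
\begin{equation}\label{nosplit}
f\in K,\quad\|Q_kf\|>1/k\quad\Longrightarrow\quad\|f-Q_{k+1}f\|\le1/k .
\end{equation}
Let $\Psi$ be the admissible frame of Proposition \ref{realize}(ii), with $p=1/4$ and $b=3$.

Suppose that $f_n\in K$, $g_n\in H$, $\Delta_\Psi(f_n,g_n)\to0$ and $d(f_n,g_n)\ge\varepsilon>0$. By (b), after passing to a subsequence, one of the following two cases occurs.

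\emph{Case 1: $f_n\to u$ in norm.} Then $\Delta_\Psi(u,g_n)\to0$. Since $\Psi$ is Parseval, $\|g_n\|\to\|u\|$. Pass to a subsequence with $g_n\to g$ weakly. The frame coefficients of $g$ and $u$ have the same moduli, so $g=\alpha u$ with $|\alpha|=1$. Weak convergence and convergence of the norms give $g_n\to\alpha u$ in norm. Thus $d(f_n,g_n)\to0$, a contradiction.

\emph{Case 2: $f_n\to0$ weakly and $\inf_n\|f_n\|>0$.} Let $k_n$ be the least $k$ with $\|Q_kf_n\|>1/k$. Then $k_n\to\infty$. Put $f_n'=(P_{k_n}+P_{k_n+1})f_n$. By minimality of $k_n$ and \eqref{nosplit}, for large $n$,
\[
\|f_n-f_n'\|\le\frac1{k_n-1}+\frac1{k_n}\to0 .
\]
The vector $f_n'$ satisfies \eqref{loc} with $s=k_n+1$. Hence $d(f_n',g_n)\le3\kappa(1/4)\Delta_\Psi(f_n',g_n)\to0$. Again $d(f_n,g_n)\to0$, a contradiction.
\end{proof}

For Theorem \ref{T3} we need a homogeneous version of \eqref{nosplit}. Under (b), let $R_l$ be the orthogonal projection onto the span of $e_1,\dots,e_l$. Under (b$'$), replace $J$ by $(J^*J)^{1/2}$ so that $J\ge0$, and define $R_l=\min(1,l^2J^2)$ by functional calculus. In the first case $(R_l)$ is a flag. In the second it is a scale, because $J$ is Hilbert--Schmidt and injective.

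\begin{lemma}\label{alt}
Assume {\rm(b)} or {\rm(b$'$)} of Theorem \ref{T3}. Let $n\ge1$ and $M>1$. For all sufficiently large $l$, every $f\in\F K$ satisfies
\[
\|f\|_{R_l}\ge M\|f\|_{R_n}\qquad\text{or}\qquad\|f\|_{I-R_l}\le M^{-1}\|f\|_{R_n}.
\]
\end{lemma}

\begin{proof}
The first alternative holds if $\|f\|_{R_n}=0$. So if the lemma fails, there are infinitely many $l$ and vectors $f_l\in\F K$ with
\[
\|f_l\|_{R_n}=1,\qquad\|f_l\|_{R_l}<M,\qquad\|f_l\|_{I-R_l}>M^{-1}.
\]
It suffices to find a subsequence that converges in norm to some $u$. Along it we would have $\|f_l\|_{I-R_l}\le\|f_l-u\|+\|u\|_{I-R_l}\to0$, a contradiction.

Under (b), the vectors $R_lf_l$ are bounded, so a subsequence converges weakly to some $u$. Along it, $f_l\to u$ coordinatewise. Thus $\|R_nu\|=1$, and (b) gives $f_l\to u$ in norm.

Under (b$'$), write $f_l=x_l+y_l$, where $x_l=\mathbf 1_{[1/l,\infty)}(J)f_l$. Then
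\[
\|x_l\|^2+l^2\|Jy_l\|^2=\|f_l\|_{R_l}^2<M^2 .
\]
So $Jy_l\to0$, and along a subsequence $x_l$ converges weakly to some $u$. Since $J$ is compact, $Jf_l\to Ju$ in norm along this subsequence. Moreover $1=\|f_l\|_{R_n}\le n\|Jf_l\|$, so $u\ne0$. Now (b$'$) gives $f_l\to u$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Necessity was proved in Section \ref{Sneg}, and (c)$\Rightarrow$(a) and (c$'$)$\Rightarrow$(a$'$) are trivial. Assume (b) or (b$'$), and let $b>\beta$. Choose $b_1\in(\beta,b)$ and $0<p\le1/4$ with $b_1\kappa(p)\le b$.

Choose $l_1<l_2<\cdots$ inductively, taking $l_{k+1}$ from Lemma \ref{alt} with $n=l_k$ and $M=p^{-k-1}$. Put $Q_k=R_{l_k}$. Under (b), take the $l_k$ large enough that \eqref{growth} holds for $b_1$.

We claim that every $f\in\F K$ satisfies \eqref{loc} for some $s\ge2$. We may assume $\|f\|=1$. Put $h_k=\|f\|_{Q_k}$, so that $h_k^2+\tau_k^2=1$. For each $k\ge1$,
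\begin{equation}\label{two}
h_{k+1}\ge p^{-k-1}h_k\qquad\text{or}\qquad\tau_{k+1}\le p^{k+1}.
\end{equation}
Since $h_k\to1$, the first alternative fails for some $k$. Let $s-1$ be the least such $k$. Then $\tau_s\le p^s$, so $h_k\ge1/2$ for all $k\ge s$. The first alternative therefore fails for all $k\ge s-1$. Hence
\[
\tau_j\le p^j\le p^{\,j-s+1}\qquad(j\ge s).
\]
For $1\le k\le s-2$ the first alternative in \eqref{two} holds, and so
\[
a_{k+1}\ge h_{k+1}-h_k\ge(p^{-2}-1)h_k\ge a_k/p .
\]
This proves the claim. Let $\Psi$ be given by Proposition \ref{realize}(ii) with constant $b_1$ under (b), and by Proposition \ref{realize}(i) under (b$'$). By Proposition \ref{key}(ii),
\[
d(f,g)\le\kappa(p)D(f,g)\le b\,\Delta_\Psi(f,g)\qquad(f\in K,\ g\in H).
\]

The last assertion is the lower bound of \cite{XXX}. Here is a short proof that also covers continuous frames. Let $\Psi$ be Parseval, and let $P$ be the orthogonal projection onto a two-dimensional subspace contained in $\F K$. Then $\int\|P\psi_t\|^2d\nu=2$. Let $(f,g)$ be a Haar-random orthonormal basis of this subspace, and let $z$ be uniform on the unit sphere of $\F^2$. Writing a standard Gaussian vector in $\F^2$ in polar form gives $\E(|z_1|-|z_2|)^2=(2-2\theta)/2=\beta^{-2}$. Therefore
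\[
\E\,\Delta_\Psi(f,g)^2=\beta^{-2}\int\|P\psi_t\|^2d\nu=2\beta^{-2}.
\]
Since $d(f,g)^2=2$, some unit vector $f\in\F K$ has $C_\Psi(f)\ge\beta$.
\end{proof}

\section{The corollaries and an example}

\begin{proof}[Proof of Corollary \ref{C1}]
The set $E=\Stab_\omega(\Phi)$ is $\sigma$-compact. Compact subsets of $H$ are nowhere dense, so $E$ is meagre.

By \eqref{H0}, $E$ lies in a linear subspace $H_0$ defined by a flag with all $P_k\ne0$. Choose unit vectors $u_k\in P_kH$ and partition $\mathbb N$ into infinitely many infinite sets $N_i$. Let $M$ be the closed span of the orthogonal vectors $z_i=\sum_{k\in N_i}u_k/k$. If $z=\sum_ic_iz_i$ and $c_i\ne0$, then $\|P_kz\|=|c_i|/k$ for all $k\in N_i$, so $z\notin H_0$. Thus $M\cap H_0=\{0\}$, and each translate of $M$ meets $E$ at most once.

In particular, normalized Lebesgue measure on a segment in $M$ vanishes on every translate of the Borel set $E$. So $E$ is Haar null.
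\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
(i) Let $K$ be the class \eqref{class}. Then $\F K=K$, and the unit vectors of $K$ form a closed, totally bounded set. We check Theorem \ref{T3}(b) for an arbitrary orthonormal basis. Let $f_n\in K$ converge coordinatewise to $u\ne0$. Every subsequence has a further subsequence along which $f_n/\|f_n\|$ converges to a unit vector $x$. Looking at a nonzero coordinate of $x$ shows that $\|f_n\|$ converges to a finite limit along it. So $f_n$ converges in norm along it, necessarily to $u$. Hence $f_n\to u$.

(ii) If the embedding is compact, $X$ lies in a $\sigma$-compact subset of $H$, and Theorem \ref{T1}(b) applies. Otherwise, for every compact $L\subset H$, the set $L\cap X$ is closed in $X$ and contains no ball of $X$. Now apply Theorem \ref{T1}(a).

(iii) A Borel probability measure on a separable complete metric space is concentrated on a $\sigma$-compact set. Apply Theorem \ref{T1}(b).
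\end{proof}

\begin{example}\label{Ex}
Write $H$ as an orthogonal sum $\F e\oplus\bigoplus_{n\ge1}E_n$, with $\|e\|=1$ and $\dim E_n=n$. Let
\[
K=\{4^{-n}e+w:\ n\ge1,\ w\in E_n,\ \|w\|=1\}.
\]
Given any orthonormal basis $(e_i)$, choose unit vectors $w_n\in E_n$ orthogonal to $e_1,\dots,e_{n-1}$. The vectors $e+4^nw_n\in\F K$ converge to $e$ coordinatewise but not in norm. By Theorem \ref{T3}, $\sup_KC_\Phi=\infty$ for every frame.

Now let $Je=e$ and $J=2^{-n}I$ on $E_n$. This operator is injective and Hilbert--Schmidt. Suppose that $f_i=\lambda_i(4^{-n_i}e+w_i)$, with unit vectors $w_i\in E_{n_i}$, and that $Jf_i\to Ju\ne0$. Then $|\lambda_i|2^{-n_i}$ is bounded. If $n_i\to\infty$ along a subsequence, then $\lambda_i4^{-n_i}\to0$ and $Jf_i\to0$ weakly along it, which is impossible. So the $f_i$ lie in a finite-dimensional subspace, and injectivity of $J$ gives $f_i\to u$. Thus (b$'$) holds, and for every $b>\beta$ some continuous Parseval frame has $\sup_KC_\Psi\le b$.

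Since $K$ is bounded, Theorem \ref{T2} now gives a discrete frame that is uniformly stable at $K$. So this example also separates uniform stability from uniform Lipschitz stability for discrete frames.
\end{example}

\section{When both signals are restricted}\label{Sprior}

One may ask for stability only for pairs $f,g\in K$, as in \cite[Theorem 2.7]{CCD} and \cite{FT}. The conditions above remain sufficient, but they are no longer necessary: the standard basis of $\ell^2$ is stable on the cone of nonnegative sequences. The pseudometrics \eqref{defD} still give a criterion, because they dominate every frame.

\begin{theorem}\label{T4}
Take $p=1/2$. For every frame $\Phi$ with upper bound $B$ there are a flag and an admissible frame $\Psi$ such that
\[
\Delta_\Phi\le\sqrt{5B}\,D\le3\sqrt{5B}\,\Delta_\Psi\qquad\text{on }H\times H .
\]
Consequently, for any $K\subset H$ and any modulus $\omega$, the following are equivalent.
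\begin{enumerate}[\rm(a)]
\item There are a frame $\Phi$ and $C>0$ with $d\le\omega(C\Delta_\Phi)$ on $K\times K$.
\item There are a flag and $C>0$ with $d\le\omega(CD)$ on $K\times K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N_0=0$ and $Q_{-1}=Q_0=0$. Given the finite-rank projection $Q_{k-1}$, choose $N_k>N_{k-1}$ such that
\[
\sum_{n>N_k}|\ip h{\varphi_n}|^2\le B2^{-k-1}\|h\|^2\qquad(h\in Q_{k-1}H).
\]
Then choose a finite-rank projection $Q_k\ge Q_{k-1}$ whose range contains $\varphi_1,\dots,\varphi_{N_k}$, subject to \eqref{growth} for $b=3$. This defines a flag, because $\Phi$ has dense span.

Let $I_m=\{n:N_{m-1}<n\le N_m\}$. For $h\in H$ put
\[
x=\tfrac12\|(P_m+P_{m-1})h\|,\qquad y=2^{-m/2}\|Q_{m-2}h\|,
\]
where $P_0=0$. By \eqref{defD}, $x^2+y^2\le\|W_mh\|^2$. For $n\in I_m$ we have $\ip h{\varphi_n}=\ip{Q_mh}{\varphi_n}$. Hence
\[
\Big(\sum_{n\in I_m}|\ip h{\varphi_n}|^2\Big)^{1/2}\le\sqrt B\,(2x+y)\le\sqrt{5B}\,\|W_mh\| .
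\]
Apply this to $h=g-\alpha_mf$, where $\alpha_m$ attains $d(W_mf,W_mg)$. Squaring and summing over $m$ gives
\[
\Delta_\Phi(f,g)^2\le\sum_m\sum_{n\in I_m}|\ip{g-\alpha_mf}{\varphi_n}|^2\le5B\,D(f,g)^2 .
\]
This proves the first inequality and (a)$\Rightarrow$(b). The second inequality and (b)$\Rightarrow$(a) follow from Proposition \ref{realize}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} R.~Alaifari and P.~Grohs, \emph{Phase retrieval in the general setting of continuous frames for Banach spaces}, SIAM J. Math. Anal. 49 (2017), 1895--1911.

\bibitem{APTW} R.~Alaifari, B.~Pineau, M.~A.~Taylor and M.~Wellershoff, \emph{Cheeger's constant for the Gabor transform and ripples}, arXiv:2512.18058.

\bibitem{AAFG} W.~Alharbi, S.~Alshabhi, D.~Freeman and D.~Ghoreishi, \emph{Locality and stability for phase retrieval}, Sampl. Theory Signal Process. Data Anal. 22 (2024). Theorem numbers refer to arXiv:2210.03886.

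\bibitem{CCD} J.~Cahill, P.~G.~Casazza and I.~Daubechies, \emph{Phase retrieval in infinite-dimensional Hilbert spaces}, Trans. Amer. Math. Soc. Ser. B 3 (2016), 63--76.

\bibitem{CDDL} C.~Cheng, I.~Daubechies, N.~Dym and J.~Lu, \emph{Stable phase retrieval from locally stable and conditionally connected measurements}, arXiv:2006.11709.

\bibitem{FT} D.~Freeman and M.~A.~Taylor, \emph{The Cahill--Casazza--Daubechies problem on H\"older stable phase retrieval}, arXiv:2512.08806.

\bibitem{FG} H.~F\"uhr and M.~Getter, \emph{Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces}, arXiv:2512.24169.

\bibitem{GR} P.~Grohs and M.~Rathmair, \emph{Stable Gabor phase retrieval and spectral clustering}, Comm. Pure Appl. Math. 72 (2019); arXiv:1706.04374.

\bibitem{NPSY} D.~Needell, Y.~Plan, T.~Szczepanski and \"O.~Y{\i}lmaz, \emph{Stable phase retrieval from operator measurements}, arXiv:2611.27085.

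\bibitem{V} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{XXX} Y.~Xia, Z.~Xu and Z.~Xu, \emph{Stability in phase retrieval: characterizing condition numbers and the optimal vector set}, arXiv:2404.07515.

\bibitem{STFT} \emph{$L^2$-stability for STFT phase retrieval}, preprint, arXiv:2605.20527.

\end{thebibliography}

\end{document}
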